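\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pad}{\operatorname{pad}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\dense}{\operatorname{dense}}

\title{A Short Proof of NP-Hardness for the Pinwheel Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The pinwheel problem asks whether $m$ tasks can be performed forever, one per
day, so that task $i$ is performed at least once in every $a_i$ consecutive
days. Posed in 1989, it was shown to be NP-hard by Kleinberg and Mishra in 2026.
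We give a short proof of their theorem. The variant in which task $i$ must recur
\emph{exactly} every $a_i$ days has long been known to be hard, and we reduce it
to the pinwheel problem by appending identical tasks of one moderately large
period. Completeness follows by scheduling the new tasks round-robin, and
soundness follows from the pigeonhole principle. The proof is self-contained,
starts from 3-SAT, and applies even to periods written in unary. A short
supplement recovers hardness for instances of density exactly~$1$.
\end{abstract}

\section{Introduction}\label{sec:intro}

An input to the pinwheel problem is a list of positive integers
$(a_1,\ldots,a_m)$, the periods of $m$ recurring tasks. The question is whether
each integer day can be given to one task so that task $i$ receives at least one
of every $a_i$ consecutive days. \citet{holte} introduced the problem as a model
of satellite communication and placed it in PSPACE.

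For decades, NP-hardness was known only for variants. \citet{mok} proved it for
\emph{exact pinwheel scheduling} (EPS), where task $i$ must recur exactly every
$a_i$ days, and \citet{bbns} gave another proof. The two problems agree when the
density $\sum_i 1/a_i$ equals $1$. \citet{blt} therefore padded an EPS instance
to density $1$ with tasks of period $\operatorname{lcm}(a_1,\ldots,a_m)$. This
takes exponentially many tasks, so it gives hardness only when multiplicities
are written in binary. For explicitly listed tasks, \citet{jl} and \citet{kl}
ruled out efficient algorithms under assumptions stronger than
$\mathrm{P}\neq\mathrm{NP}$.

\citet{km} were the first to prove NP-hardness. They reach density $1$ with
polynomially many tasks, using bounded-occurrence SAT, chains of allowed
periods, two greedy procedures and a flow argument. The simplest earlier proof
we know is that of \citet{kls}, which also handles unary periods. It derives a
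sparse triangle partition problem from bounded-occurrence 3-dimensional
matching, attaches a tailored family of filler tasks to each vertex, and
verifies an explicit tiling of the integers by congruence classes. Most
recently, \citet{pspace} proved PSPACE-completeness for binary periods by a
considerably longer chain of reductions.

\subsection{Our results and techniques}

We reprove the hardness theorem of \citet{km}, in the stronger form that allows
unary periods (Theorem~\ref{thm:main}). The new ingredient is a padding step
that applies to every EPS instance. Let $a$ be the largest period in
$A=(a_1,\ldots,a_m)$, and let $T=2ma^3$. Then $A$ has an exact schedule if and
only if the pinwheel instance
\[
  (a_1,\ldots,a_m,\underbrace{T,\ldots,T}_{N\text{ times}}),
  \qquad N=\max\Big\{0,\;T-\sum_{i=1}^m\lceil T/a_i\rceil\Big\},
\]
is schedulable. Since EPS is hard for polynomially bounded periods, the theorem
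follows.

\paragraph{Technical overview of NP-hardness:}
The proofs in \cite{km,kls} fill every holiday of an exact schedule with tasks
that are themselves exactly periodic, and most of their work goes into making
these tasks fit. We stop just short of density $1$. Our fillers then need not be
exactly periodic, so they can take the holidays in turn, wherever the holidays
fall. In return we lose the guarantee that valid schedules are exact. However,
the fillers leave fewer than $m$ spare days in a window of length $T$, however
large $T$ is. Few gaps in the window can therefore be shorter than their period,
and some run of $a^2$ days has no such gap. A run of this length suffices,
because collisions involve only two tasks at a time, and two congruence classes
that meet at all meet in every $a^2$ consecutive days.

This argument needs no tiling and no bounded-occurrence source problem. It also
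proves, as the case $N=0$, the equivalence at density $1$ that the earlier
proofs quote. The price is a polynomial of higher degree than in \cite{kls}. The
idea of padding with identical tasks comes from \cite{blt}, and an averaging
argument that finds a well-behaved window in a nearly dense instance appears in
the last reduction of \cite{pspace}. To our knowledge, the general reduction
above is new.

\paragraph{Technical overview of the dense case:}
The main proof is complete at the end of Section~\ref{sec:hardness}. Some
corollaries in \cite{km} require density exactly $1$, so
Section~\ref{sec:related} gives a second padding of the same EPS instance. It
adapts the filler tasks of \cite{kls}, but works directly from SAT and replaces
the explicit tiling by three rounds of merging equal periods. We do not revisit
the approximation scheme of \cite{km}.

\section{Preliminaries}\label{sec:prelim}

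Write $[m]=\{1,\ldots,m\}$. An \emph{instance} is a list $A=(a_1,\ldots,a_m)$ of
positive integer periods, with repetitions listed separately. Its \emph{density}
is $D(A)=\sum_i 1/a_i$. A \emph{schedule} is a map
$\sigma:\Z\to[m]\cup\{\bot\}$. Task $i$ \emph{occurs} on day $t$ if
$\sigma(t)=i$, and day $t$ is a \emph{holiday} if $\sigma(t)=\bot$. The schedule
is \emph{valid} if each task $i$ occurs in every $a_i$ consecutive days, and $A$
is \emph{schedulable} if it has a valid schedule. Allowing holidays does not
affect schedulability, since they can be given to any task.

A schedule is \emph{exact} if each $\sigma^{-1}(i)$ is a congruence class modulo
$a_i$. An exact schedule is thus a choice of pairwise disjoint classes
$r_i+a_i\Z$, and it is always valid. EPS is the problem of deciding whether an
instance has one.

We use two textbook facts from number theory \cite{hw}. One is Chebyshev's bound
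that the $k$th prime is $O(k\log k)$. The other is the Chinese Remainder
Theorem, in the following form.

\begin{lemma}\label{lem:crt}
The classes $r+a\Z$ and $s+b\Z$ intersect if and only if
$r\equiv s\pmod{\gcd(a,b)}$.
\end{lemma}

We regard a clause as a set of one, two or three literals. A formula is
\emph{monotone} if each of its clauses is \emph{positive} (no literal is
negated) or \emph{negative} (every literal is negated).

\begin{lemma}[Gold \cite{gold}]\label{lem:monotone}
3-SAT is NP-hard for monotone formulas.
\end{lemma}

\begin{proof}
3-SAT is NP-hard \cite{karp}. For each variable $x$ of a given formula, replace
$\bar x$ everywhere by a new variable $y$. Then add the clauses $\{x,y\}$ and
$\{\bar x,\bar y\}$, which force $y=\bar x$.
\end{proof}

\section{NP-Hardness of Pinwheel Scheduling}\label{sec:hardness}

We first prove that EPS is hard for small periods, and then pad. The first step
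is a known theorem. Our proof is a trimmed version of the reduction of
\citet{mok}, as presented in \cite{km}: starting from a monotone formula lets us
drop all of its literal tasks.

\begin{proposition}[Mok et al.\ \cite{mok}]\label{prop:eps}
EPS is NP-hard even when the periods are bounded by a polynomial in the number
of tasks.
\end{proposition}

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Reduction from monotone 3-SAT to EPS, $\red(\Phi)$}\label{algo:eps}
\KwIn{Monotone formula $\Phi$ with variables $x_1,\ldots,x_n$}
Let $S_i=\{x_i,\bar x_i\}$ for $i\in[n]$, and let $S_{n+1},\ldots,S_m$ be the
clauses of $\Phi$\;
Give each literal $\ell$ its own prime $p_\ell$, using the first $2n$ primes
above $m$\;
Let $P_j=\prod_{\ell\in S_j}p_\ell$ for $j\in[m]$\;
\Return{$(nP_1,\ldots,nP_m)$}
\end{algorithm}

The primes in Algorithm~\ref{algo:eps} are among the first $3m$ primes. Hence
the algorithm runs in polynomial time and its periods are $O(m^4\log^3 m)$. The
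proposition now follows from Lemma~\ref{lem:monotone} and the next two lemmas.
We call the congruence classes modulo $n$ \emph{lanes}.

\begin{lemma}\label{lem:epssound}
If $\red(\Phi)$ has an exact schedule, then $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
Every period is a multiple of $n$, so each task stays in one lane. If $S_j$ and
$S_k$ are disjoint, then $\gcd(nP_j,nP_k)=n$, so tasks $j$ and $k$ use different
lanes by Lemma~\ref{lem:crt}. Thus
\begin{equation}\label{eq:lanes}
  \text{$S_1,\ldots,S_m$ are placed in $n$ lanes, and disjoint sets get
  different lanes.}
\end{equation}
In particular, each lane holds exactly one of $S_1,\ldots,S_n$. Set $x_i$ to
true if and only if the lane of $S_i$ holds a positive clause.

Any clause shares its lane with some $S_i$, so it contains $x_i$ or $\bar x_i$.
If the clause is positive, it contains $x_i$, which is true. If it is negative,
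it contains $\bar x_i$. It is also disjoint from every positive clause, so its
lane holds none, and $x_i$ is false.
\end{proof}

\begin{lemma}\label{lem:epscomplete}
If $\Phi$ is satisfiable, then $\red(\Phi)$ has an exact schedule.
\end{lemma}

\begin{proof}
Fix a satisfying assignment and choose a true literal $\ell_j\in S_j$ for each
$j\in[m]$. If $\ell_j$ is $x_i$ or $\bar x_i$, give task $j$ the class
$i+nj+nP_j\Z$, which lies in lane $i$. Two tasks $j\neq k$ in the same lane have
chosen the same literal $\ell$, so both periods are multiples of $np_\ell$.
Since $0<|j-k|<p_\ell$, we have $i+nj\not\equiv i+nk\pmod{np_\ell}$, and their
classes are disjoint.
\end{proof}

We turn to the padding step, Algorithm~\ref{algo:pad}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Reduction from EPS to pinwheel scheduling, $\pad(A)$}\label{algo:pad}
\KwIn{Instance $A=(a_1,\ldots,a_m)$}
$a\gets\max_i a_i$\;
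$T\gets 2ma^3$\;
$N\gets\max\{0,\;T-\sum_{i=1}^m\lceil T/a_i\rceil\}$\;
\Return{\textnormal{$A$ together with $N$ \emph{filler} tasks of period $T$}}
\end{algorithm}

\begin{lemma}\label{lem:padsound}
If $\pad(A)$ is schedulable, then $A$ has an exact schedule.
\end{lemma}

\begin{proof}
Fix a valid schedule for $\pad(A)$ and let $I=\{1,\ldots,T\}$. Call an
occurrence of task $i\in[m]$ \emph{short} if the next occurrence of $i$ comes
fewer than $a_i$ days later. Suppose task $i$ has $c_i$ occurrences in $I$, of
which $s_i$ are short. Every filler occurs in $I$, so
\begin{equation}\label{eq:upper}
  \sum_{i=1}^m c_i\;\le\;T-N\;\le\;\sum_{i=1}^m\lceil T/a_i\rceil .
\end{equation}
The last occurrence of $i$ before $I$ and the first one after $I$ are more than
$T$ days apart. Between them lie $c_i+1$ gaps of length at most $a_i$, and at
least $s_i$ of these have length at most $a_i-1$. Hence $T<(c_i+1)a_i-s_i$.
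Dividing by $a_i$, summing, and applying \eqref{eq:upper} gives
\[
  \frac1a\sum_{i=1}^m s_i\;\le\;\sum_{i=1}^m\frac{s_i}{a_i}
  \;<\;\sum_{i=1}^m\Big(c_i+1-\frac{T}{a_i}\Big)\;<\;2m .
\]
So $I$ contains fewer than $2ma$ short occurrences. Cut $I$ into $2ma$ intervals
of $a^2$ days. One of them, $J$, contains no short occurrence.

Let $r_i$ be the first day of $J$ on which task $i$ occurs. It is among the
first $a_i$ days of $J$, and each occurrence of $i$ in $J$ is followed by
another exactly $a_i$ days later. Thus task $i$ occurs on every day of
$J\cap(r_i+a_i\Z)$. Suppose the classes $r_i+a_i\Z$ and $r_j+a_j\Z$ met for some
$i\ne j$. Their intersection is invariant under shifts by $a_ia_j\le a^2=|J|$,
so it would contain a day of $J$. Both tasks would occur on that day, which is
impossible. The classes $r_i+a_i\Z$ therefore form an exact schedule for $A$.
\end{proof}

\begin{lemma}\label{lem:padcomplete}
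If $A$ has an exact schedule, then $\pad(A)$ is schedulable.
\end{lemma}

\begin{proof}
This is clear if $N=0$, so let $N>0$. In an exact schedule, any $T$ consecutive
days contain at most $\lceil T/a_i\rceil$ occurrences of task $i$, and hence at
least $N$ holidays. Give the holidays to the $N$ fillers in cyclic order. Any
$T$ consecutive days contain $N$ consecutive holidays, so they contain every
filler.
\end{proof}

By Lemmas~\ref{lem:padsound} and~\ref{lem:padcomplete}, $A$ has an exact
schedule if and only if $\pad(A)$ is schedulable. For the instances of
Proposition~\ref{prop:eps}, $T$ is polynomial in $m$ and $N\le T$, so $\pad(A)$
can be written out in unary in polynomial time. This proves the main theorem.

\begin{theorem}\label{thm:main}
The pinwheel problem is NP-hard, even when every task is listed separately and
every period is written in unary.
\end{theorem}

\section{NP-Hardness of Related Problems}\label{sec:related}

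\emph{Dense pinwheel scheduling} is the restriction of the pinwheel problem to
instances of density $1$. The following result is due to \citet{km} for binary
periods and to \citet{kls} for unary periods. It is not needed for
Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:dense}
Dense pinwheel scheduling is NP-complete, even when the periods are written in
unary.
\end{proposition}

If $D(A)=1$, then Algorithm~\ref{algo:pad} has $N=0$ and $\pad(A)=A$. By
Lemma~\ref{lem:padsound}, a dense instance is therefore schedulable if and only
if it has an exact schedule. The residues $r_i$ are a certificate that can be
checked with Lemma~\ref{lem:crt}, so the problem is in NP.

For hardness we use Algorithm~\ref{algo:dense}. Its groups are modeled on the
witness and cell tasks of \cite{kls}, which correspond to $K=3$ and $w_j=1$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Reduction from monotone 3-SAT to the dense problem, $\dense(\Phi)$}
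\label{algo:dense}
\KwIn{Monotone formula $\Phi$, with $n$, $m$, $S_j$, $p_\ell$, $P_j$ as in
Algorithm~\ref{algo:eps}}
$M\gets n+1$ and $K\gets m-n+1$\;
Let $w_j=K$ for $j\le n$, and $w_j=1$ for $j>n$\;
For $j\in[m]$, let \emph{group} $j$ consist of one \emph{witness} of period
$MP_j$ and $w_jP_j-K$ \emph{fillers} of period $MKP_j$\;
\Return{\textnormal{the $m$ groups together with one \emph{blocker} of period
$MK$}}
\end{algorithm}

Every prime $p_\ell$ exceeds $m\ge K$, so the multiplicities are positive and
$K$ is coprime to each $P_j$. All periods and multiplicities are polynomial in
$m$. Group $j$ has density $w_j/(MK)$, so the total density is
$(nK+(m-n)+1)/(MK)=1$. The next two lemmas complete the proof of
Proposition~\ref{prop:dense}.

\begin{lemma}
If $\dense(\Phi)$ is schedulable, then $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
Take an exact schedule, and let the lanes now be the $n+1$ classes modulo $M$.
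Since $\gcd(MK,MP_j)=M$, no witness shares the lane of the blocker. Since
$\gcd(MP_j,MP_k)=M$ when $S_j$ and $S_k$ are disjoint, the witnesses satisfy
\eqref{eq:lanes} in the other $n$ lanes. The proof of Lemma~\ref{lem:epssound}
derives a satisfying assignment from \eqref{eq:lanes} alone.
\end{proof}

\begin{lemma}
If $\Phi$ is satisfiable, then $\dense(\Phi)$ is schedulable.
\end{lemma}

\begin{proof}
To \emph{merge} $q$ tasks of period $qb$ is to replace them by one task of
period $b$. If an instance has an exact schedule after a merge, then it had one
before, because a class modulo $b$ splits into $q$ classes modulo $qb$. (This is
the partitioning property of \cite{kawamura}.) We merge $\dense(\Phi)$ down to
$M$ tasks of period $M$, which clearly have an exact schedule. Fix a satisfying
assignment and choose a true literal $\ell_j\in S_j$ for each $j$.

First consider group $j$, and write $p=p_{\ell_j}$ and $Q=P_j/p$. Merge $K(Q-1)$
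fillers, $K$ at a time, into $Q-1$ tasks of period $MP_j$. Merge these and the
witness into one task of period $Mp$. There remain $Q(w_jp-K)$ fillers, a
nonnegative number since $p>K$. Merge them, $Q$ at a time, into $w_jp-K$ tasks
of period $MKp$.

Next consider a variable $x_i$. Let $p=p_{\ell_i}$, and let $d_i<K$ be the
number of clauses that chose the literal $\ell_i$. Group $i$ and the groups of
these clauses now consist of $d_i+1$ tasks of period $Mp$ and
\[
  (Kp-K)+d_i(p-K)\;=\;K(p-d_i-1)+d_ip
\]
tasks of period $MKp$. Merge $K(p-d_i-1)$ of the latter, $K$ at a time. This
brings the number of tasks of period $Mp$ to $p$, and we merge them into one
task of period $M$. Merge the other $d_ip$ tasks, $p$ at a time, into $d_i$
tasks of period $MK$.

Finally, $\sum_i d_i=m-n=K-1$. Counting the blocker, there are $K$ tasks of
period $MK$, and we merge them into one task of period $M$. Exactly $n+1=M$
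tasks remain, all of period $M$.
\end{proof}

\citet[Section~5]{km} transfer hardness from the pinwheel problem or its dense
case to pinwheel covering, bamboo garden trimming, windows scheduling, the
constant gap problem and recurrent scheduling. Their reductions do not depend on
how the hard instances were built, so they apply unchanged to
Theorem~\ref{thm:main} and Proposition~\ref{prop:dense}.

\end{document}
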